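\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Con}{{\rm Con}^\omega}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title[Infinitely many asymptotic cones]{A short construction of a finitely presented group with infinitely many asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osin and Ould Houcine constructed a finitely presented group such that $1$ and all primes occur as connectivity degrees of its asymptotic cones. We give a short proof of their theorem. It needs neither small cancellation theory nor distortion estimates, and the only substantial result it quotes is the classical Higman embedding theorem.
\end{abstract}

\maketitle

\section{Introduction}

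The asymptotic cone $\Con(G,d)$ of a finitely generated group $G$ is obtained by dividing a word metric on $G$ by the terms of a scaling sequence $d=(d_n)$ and passing to the limit along a non-principal ultrafilter $\omega$. The notion is due to Gromov \cite{Gro81} and, in this generality, to van den Dries and Wilkie \cite{DW}.

Gromov \cite{Gro93} raised the problem of whether the topology of the cone can change with $d$ and $\omega$. For finitely generated groups it can: Thomas and Velickovic \cite{TV} found a group with two non-homeomorphic cones, and Dru\c tu and Sapir \cite{DS} found one with continuum many. Among finitely presented groups, Kramer, Shelah, Tent and Thomas \cite{KSTT} gave examples with infinitely many cones under the negation of the Continuum Hypothesis, while Olshanskii and Sapir \cite{OS} gave an unconditional example with two.

The first unconditional finitely presented example with infinitely many cones is due to Osin and Ould Houcine \cite{OO}. They tell the cones apart by the \emph{connectivity degree}. For a path connected space $X$, this is the least number $c(X)$ of points whose removal leaves a space that is not path connected, with $c(X)=\infty$ if no finite set does so. Our purpose is to give a simpler proof of their main result.

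\begin{thm}[Osin, Ould Houcine {\cite[Theorem 1.1]{OO}}]\label{main}
There is a finitely presented group $\Gamma$ such that, whenever $p$ is a prime or $p=1$, some scaling sequence $d$ satisfies $c(\Con(\Gamma,d))=p$ for all non-principal ultrafilters $\omega$.
\end{thm}

The connectivity degree is a topological invariant, and it equals $1$ exactly when there is a cut point. So both corollaries drawn in \cite{OO} follow.

\begin{cor}
The asymptotic cones of the finitely presented group $\Gamma$ fall into infinitely many homeomorphism classes. Some of them have cut points and some have none.
\end{cor}

We keep the plan of \cite{OO}, which originates in the work of Olshanskii, Osin and Sapir \cite{OOS}: the group $\Gamma$ has a central subgroup $N$ that looks like $\mathbb Z/p\mathbb Z$ at suitable scales. For this, the lengths of elements of $N$ must have wide gaps, and the difficulty is to retain the gaps in a finitely presented group. In \cite{OO} they are created in a central extension of a small cancellation group and retained by an embedding of at most quadratic distortion. That embedding combines Olshanskii's undistorted version of Higman's theorem \cite{Ol} with Ould Houcine's center-preserving version \cite{Ould}, which uses small cancellation over amalgamated products. The connectivity degree is then computed with the help of results from \cite{DMS} and \cite{OOS}.

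Our main observation is that the distortion need not be controlled at all. A recursive presentation can produce gaps of busy beaver size, and these survive \emph{every} embedding in a finitely presented group. Two further simplifications make the proof self-contained. First, by working with three commuting copies of a group, we keep $N$ central using just one HNN-extension with two stable letters. Second, the same two letters let us compute the connectivity degree directly.

Section 2 contains this computation, and Section 3 the embedding. In Section 4 we construct the central subgroup with gaps and deduce Theorem \ref{main}.

\section{Finite cut sets in asymptotic cones of HNN-extensions}

Let $\Gamma$ be a finitely generated group with word length $|\cdot|$ and metric $\dist(g,h)=|g^{-1}h|$. A \emph{scaling sequence} is a non-decreasing sequence $d=(d_n)$ of positive reals tending to infinity. Given a non-principal ultrafilter $\omega$, the sequences $(g_n)$ in $\Gamma$ with $|g_n|=O(d_n)$ form a group, which carries the left invariant pseudometric $\lim^\omega \dist(g_n,h_n)/d_n$. The associated metric space is the \emph{asymptotic cone} $X=\Con(\Gamma,d)$. We write $(g_n)^\omega$ for the point represented by $(g_n)$ and put $o=(1)^\omega$. The space $X$ is geodesic and homogeneous, and a change of the finite generating set replaces its metric with a bi-Lipschitz equivalent one.

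For a central subgroup $N\le\Gamma$, let $Z=\Con(N,d)$ be the set of points of $X$ represented by sequences in $N$. Thus lengths of elements of $N$ are always measured in $\Gamma$. Since $\dist(g,zg)=|z|$ for $g\in \Gamma$ and $z\in N$, termwise multiplication makes $Z$ a group acting on $X$ by isometries, and
\begin{equation}\label{disp}
\dist(x,zx)=\dist(o,z)\qquad (x\in X,\ z\in Z).
\end{equation}
In particular, the action is free.

We begin with a lower bound for the connectivity degree.

\begin{lem}\label{lower}
Let a group $Z$ of finite order $m$ act freely by isometries on a geodesic space $X$, with $\rho=\sup_{x,z}\dist(x,zx)<\infty$. Suppose that from every point of $X$ there issue infinitely many geodesic rays, no two of which have another point in common. Then $c(X)\ge m$.
\end{lem}

\begin{proof}
Let $D\subset X$ have fewer than $m$ points, and let $x,y\in X\setminus D$. We must join $x$ to $y$ in $X\setminus D$. Some ray issuing from $x$ misses $D$. Moving along it, we may assume that the closed $\rho$-ball about $x$ misses $D$. Then geodesics join $x$ in $X\setminus D$ to all points of the orbit $Zx$. We do the same with $y$, and it remains to join $Zx$ to $Zy$.

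Let $\gamma$ be a shortest geodesic from $Zx$ to $Zy$, parametrized by length. Then $\dist(z\gamma(s),Zx)=s$ for all $z\in Z$. Hence $z\gamma(s)=z'\gamma(s')$ implies $s=s'$, and then $z=z'$ by freeness. So the $m$ paths $z\gamma$ are pairwise disjoint, and one of them misses $D$.
\end{proof}

Now let $V$ be a finitely generated group, let $A_1,A_2\le V$, and let $\psi_i\colon A_i\to V$ be injective homomorphisms. Consider the HNN-extension
\begin{equation}\label{hnn}
\Gamma=\langle V,t_1,t_2\mid t_i^{-1}at_i=\psi_i(a),\ a\in A_i,\ i=1,2\rangle .
\end{equation}
Recall from \cite[Ch. I, \S 5]{Serre} that $V$ embeds in $\Gamma$ and that the following graph $T$ is a tree. Its vertices are the cosets $gV$, its edges of type $i$ are the cosets $gA_i$, and $gA_i$ joins $gV$ to $gt_iV$.

The next lemma takes the place of \cite[Theorem 5.8]{OOS} and \cite[Lemma 2.2]{OO}. The pigeonhole argument at the end of its proof is adapted from the latter; compare also the treatment of acylindrical actions on trees in \cite{DMS}.

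\begin{lem}\label{degree}
Let $\Gamma$ be given by \eqref{hnn}, and suppose that $N=A_1\cap A_2$ is central in $\Gamma$. If $Z=\Con(N,d)$ has $m<\infty$ points, then $X=\Con(\Gamma,d)$ satisfies $c(X)=m$.
\end{lem}

\begin{proof}
We generate $\Gamma$ by $t_1$, $t_2$ and a finite generating set of $V$. Killing $V$ retracts $\Gamma$ onto the free group $\langle t_1,t_2\rangle$ without increasing lengths, so this free group is isometrically embedded. Therefore the maps
$$
s\mapsto \big(t_1^{\,j}\,t_2^{\lfloor sd_n\rfloor}\big)^\omega \qquad (s\ge 0),
$$
for $j=1,2,\dots$, are geodesic rays that pairwise meet only at $o$. By homogeneity, \eqref{disp} and Lemma \ref{lower}, we get $c(X)\ge m$. It remains to show that $X\setminus Z$ is disconnected.

Put $h=t_2t_1^{-1}$. Since $h^kt_2V=h^{k+1}t_1V$, the edges
$$
\dots,\ A_1,\ A_2,\ hA_1,\ hA_2,\ h^2A_1,\ \dots
$$
form a path in $T$. Their types alternate, so this path is a line. Identify it with $\mathbb R$ so that
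$$
h^kV=2k,\qquad h^kA_1=[2k-1,2k],\qquad h^kA_2=[2k,2k+1].
$$
For $g\in\Gamma$, let $f(g)\in\mathbb Z$ be the point of the line nearest to $gV$. The map $g\mapsto gV$ sends the edge $\{g,gt_i\}$ of the Cayley graph to the edge $gA_i$ of $T$ and collapses all other edges. Thus $f$ is $1$-Lipschitz, and so is the function
$$
F\colon X\to\mathbb R,\qquad F\big((g_n)^\omega\big)={\lim}^\omega f(g_n)/d_n .
$$
As $f(N)=\{0\}$ and $f(h^k)=2k$, the function $F$ vanishes on $Z$ and takes values of both signs. We claim that
\begin{equation}\label{claim}
F(x)=0<F(y)\quad\Longrightarrow\quad \dist(x,Z)\le 2\,\dist(x,y).
\end{equation}
This will finish the proof, for it shows that the boundary of the open set $\{F>0\}$ lies in $Z$. That set is then a non-empty proper subset of $X\setminus Z$ which is open and closed in it.

Let $x=(x_n)^\omega$ and $y=(y_n)^\omega$ satisfy $F(x)=0<F(y)$, and let $q_n$ be a geodesic from $x_n$ to $y_n$ in the Cayley graph. For $\omega$-almost all $n$ we have $f(x_n)<f(y_n)$. The image of $q_n$ in $T$ then crosses all edges of the segment $[f(x_n),f(y_n)]$, and the first crossings occur in order, each from left to right. For each integer $k$ with $f(x_n)<2k<f(y_n)$, take the subpath of $q_n$ between the first crossings of $h^kA_1$ and $h^kA_2$. It runs from $h^ka_1$ to $h^ka_2$ for some $a_i\in A_i$, and these subpaths do not overlap. For $\omega$-almost all $n$ there are at least $F(y)d_n/3$ of them, while $q_n$ has length $O(d_n)$. So one of them satisfies $|a_1^{-1}a_2|\le R$, where $R$ does not depend on $n$.

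The element $a_1^{-1}a_2$ determines the coset $Na_1$. Indeed, if $a_1^{-1}a_2=\tilde a_1^{-1}\tilde a_2$ with $\tilde a_i\in A_i$, then $\tilde a_1a_1^{-1}=\tilde a_2a_2^{-1}\in A_1\cap A_2=N$. Since the $R$-ball of $\Gamma$ is finite, we can write $a_1=zw$ with $z\in N$ and $|w|\le R'$, where $R'$ does not depend on $n$. The vertex $h^ka_1=zh^kw$ of $q_n$ lies within $|2k|+R'$ of $z$, so
$$
\dist(x_n,N)\le \dist(x_n,y_n)+|f(x_n)|+|f(y_n)|+R'.
$$
Dividing by $d_n$ and passing to the limit gives $\dist(x,Z)\le\dist(x,y)+F(y)$. Since $F(y)\le\dist(x,y)$, this proves \eqref{claim}.
\end{proof}

\section{Higman embeddings that keep a subgroup central}

We use Higman's theorem in its original form.

\begin{thm}[Higman \cite{Hig}]\label{higman}
A finitely generated group with a recursively enumerable set of defining relations embeds in a finitely presented group.
\end{thm}

The maps $\psi_i$ below are modelled on Higman's rope trick, as used by Ould Houcine \cite{Ould}. Also from \cite{Ould} comes the idea of centralizing $N$, at the cost of finitely many relations, by centralizing a finitely generated group containing it. With three copies of the group, each stable letter can do both jobs: it imposes the relations of two copies and centralizes the remaining one.

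\begin{thm}\label{embedding}
Let $G$ be a finitely generated recursively presented group, and let $N$ be a central subgroup generated by a recursively enumerable set of words. Then $G$ embeds in a group $\Gamma$ of the form \eqref{hnn}, with $V$ finitely generated, so that the following hold.
\begin{enumerate}
\item[(a)] $A_1\cap A_2=N$, and $N$ is central in $\Gamma$.
\item[(b)] $\Gamma$ is finitely presented.
\end{enumerate}
\end{thm}

\begin{proof}
Form the central product
$$
E=(G\times G\times G)/\{(z_1,z_2,z_3)\in N^3 : z_1z_2z_3=1\}.
$$
The factors embed in $E$ as pairwise commuting subgroups $G_1,G_2,G_3$. Their copies of $N$ are identified with one central subgroup, again called $N$, and $G_1\cap G_2=N$. We identify $G$ with $G_1$. Put
$$
P_1=G_2G_3,\qquad P_2=G_1G_3,
$$
so that $P_i$ centralizes $G_i$. Each $P_i$ is isomorphic to $(G\times G)/\{(z,z^{-1}):z\in N\}$, and hence is finitely generated and recursively presented. By Theorem \ref{higman}, the group $P_1\times P_2$ embeds in a finitely presented group $H$. This gives embeddings $\alpha_i\colon P_i\to H$ whose images intersect trivially. Set
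$$
V=H\times E,\qquad A_i=\alpha_i(P_i)\times G_i,\qquad \psi_i(\alpha_i(u),g)=(\alpha_i(u),ug),
$$
where $u\in P_i$ and $g\in G_i$. The map $\psi_i$ is injective, and it is a homomorphism because $P_i$ centralizes $G_i$. Define $\Gamma$ by \eqref{hnn}.

We have $A_1\cap A_2=G_1\cap G_2=N$. This subgroup is central in $V$ and is fixed pointwise by $\psi_1$ and $\psi_2$, which proves (a).

To prove (b), fix a finite presentation of $H$ with generating set $S_0$. For $j=1,2,3$, let $S_j$ be the copy for $G_j$ of a finite generating set of $G$. Then $Y_1=S_2\cup S_3$ generates $P_1$ and $Y_2=S_1\cup S_3$ generates $P_2$. For $y\in Y_i$, regard $\alpha_i(y)$ as a fixed word in $S_0^{\pm1}$. The group $\Gamma$ has generators $S_0,\dots,S_3,t_1,t_2$ and the following defining relations, where $i=1,2$:
\begin{enumerate}
\item[(i)] the defining relations of $H$;
\item[(ii)] $[x,y]=1$ for $x\in S_j$, $y\in S_k$, $0\le j<k\le 3$;
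\item[(iii)] $t_i^{-1}xt_i=x$ for $x\in S_i$, and $t_i^{-1}\alpha_i(y)t_i=\alpha_i(y)y$ for $y\in Y_i$;
\item[(iv)] all relations among the elements of $Y_i$ that hold in $P_i$.
\end{enumerate}
Indeed, (iv) contains the relations of each $G_j$ and identifies the copies of $N$ in $G_1$ and $G_2$ with the copy in $G_3$. So (i), (ii) and (iv) present $V$, while (iii) describes $\psi_i$ on generators of $A_i$.

There are finitely many relations (i)--(iii), and we show that they imply (iv). Let $Y_i=\{y_1,\dots,y_l\}$ and suppose that $W(y_1,\dots,y_l)=1$ in $P_i$. The word $W'=W(\alpha_i(y_1),\dots,\alpha_i(y_l))$ is trivial in $H$, so $W'=1$ follows from (i). By (iii) and (ii),
$$
t_i^{-1}W't_i=W(\alpha_i(y_1)y_1,\dots,\alpha_i(y_l)y_l)=W'\cdot W(y_1,\dots,y_l).
$$
Hence $W(y_1,\dots,y_l)=1$ follows from (i)--(iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

We first choose a very sparse sequence of integers. It is an iterated form of Rad\'o's busy beaver function \cite{Rado}. Enumerating the complement of a set too thin for any algorithm is an idea of Post \cite{Post}; see \cite{MO} for another use of it in group presentations.

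Let $M_1,M_2,\dots$ be an effective list of all deterministic Turing machines with binary input. Put $b_1=1$. Let $b_{n+1}$ be the least integer that exceeds both $b_n$ and the running time of every halting computation of $M_1,\dots,M_n$ on an input of length at most $2^{b_n}$. There are finitely many such computations, so $b_{n+1}$ is well defined, and clearly $b_n\ge n$. Let $p_n$ be the least prime divisor of $n+1$. Every prime occurs infinitely often in the sequence $(p_n)$.

The group in the next lemma is a central quotient of a matrix variant of P.~Hall's center-by-metabelian group \cite{Hall}. Such quotients are a familiar way of encoding machines; see, for example, \cite[Section 5.2]{BPR}.

\begin{lem}\label{hall}
There is a recursively presented group $G$, generated by three elements $u,v,\tau$, in which the elements $z_i=[\tau^{-i}u\tau^i,v]$, $i\ge1$, are central and have the following properties.
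\begin{enumerate}
\item[(a)] $z_i=1$ unless $i=b_n$ for some $n$.
\item[(b)] $z_{b_n}$ has order $p_n$, and $N=\langle z_1,z_2,\dots\rangle$ is the direct sum of the groups $\langle z_{b_n}\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q\le GL_3(\mathbb Z[x,x^{-1}])$ be generated by $u=I+e_{12}$, $v=I+e_{23}$ and $\tau={\rm diag}(1,x,1)$, where the $e_{jk}$ are matrix units. Matrix multiplication solves the word problem in $Q$. In this group $z_i=I+x^ie_{13}$, so the $z_i$ form a basis of a free abelian central subgroup.

For $s\ge1$, define $b_n(s)$ by the same recursion as $b_n$, but taking into account only the computations that halt within $s$ steps. Then $b_n(s)$ is a computable function of $(n,s)$, strictly increasing in $n$. The computations that define $b_1,\dots,b_n$ all take fewer than $b_n$ steps, so induction on $n$ gives
\begin{equation}\label{stable}
b_n(s)=b_n\quad\text{whenever } s\ge b_n .
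\end{equation}
Put $k(i,s)=p_n$ if $i=b_n(s)$ for some $n$, and $k(i,s)=1$ otherwise. Such an $n$ is unique and at most $i$, so $k$ is computable. Hence
$$
G=Q\big/\big\langle z_i^{k(i,s)} : s\ge i\ge1\big\rangle
$$
is recursively presented. If $i=b_n$, then $k(i,s)=p_n$ for all $s\ge i$ by \eqref{stable}. If $i$ is not a term of $(b_n)$, then \eqref{stable} gives $k(i,s)=1$ for $s\ge b_i$. This proves (a) and (b).
\end{proof}

Apply Theorem \ref{embedding} to these $G$ and $N$, and let $\Gamma$ be the resulting group. In the next two lemmas we use only that $\Gamma$ is finitely presented, contains $G$, and centralizes $N$. With lengths measured in $\Gamma$, put
$$
N_n=\langle z_{b_1},\dots,z_{b_n}\rangle,\qquad D_n=\max_{g\in N_n}|g|,\qquad r_n=\min_{g\in N\setminus N_n}|g| .
$$

\begin{lem}\label{gap}
$D_n=o(r_n)$ as $n\to\infty$.
\end{lem}

\begin{proof}
We have $|z_i|=O(i)$, $p_j\le j+1$ and $n\le b_n$. Therefore
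$$
D_n\le\sum_{j=1}^n p_j|z_{b_j}|=O(b_n^3).
$$

Encode the generators of $\Gamma$ and their inverses by binary blocks of a fixed length $\lambda$. Fix words representing $u,v,\tau$ in $\Gamma$, so that a word for $z_i$ can be computed from $i$. Consider the following machine. Given the code of a word $W$, it searches through all finite sequences $(i_1,\dots,i_l)$ of positive integers and all consequences of the relations of $\Gamma$ until it finds an equality
$$
W=z_{i_1}\cdots z_{i_l}.
$$
It then runs for at least $i_1+\dots+i_l$ further steps and halts. This machine is $M_e$ for some $e$. It halts whenever $W$ represents an element of $N$; inverses are not needed, as the $z_i$ have finite order.

Let $n\ge e$, and let $W$ be a word of length $r_n$ representing an element of $N\setminus N_n$. By Lemma \ref{hall}(a), $z_i\in N_n$ for all $i<b_{n+1}$. So the equality found by $M_e$ involves some $i_j\ge b_{n+1}$, and the computation takes at least $b_{n+1}$ steps. By the definition of $b_{n+1}$, its input has length greater than $2^{b_n}$. Thus $r_n>2^{b_n}/\lambda$, and the lemma follows.
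\end{proof}

\begin{lem}\label{scales}
Let $p$ be a prime or $p=1$. There is a scaling sequence $d$ such that $\Con(N,d)$ has exactly $p$ points for every non-principal ultrafilter $\omega$.
\end{lem}

\begin{proof}
The sequences $(D_n)$ and $(r_n)$ are positive and non-decreasing. Since $N_n\ne N_{n-1}$, we have $r_{n-1}\le D_n$. So Lemma \ref{gap} gives $D_{n-1}=o(D_n)$, and in particular $D_n\to\infty$.

For $p=1$, take $d_n=\sqrt{D_nr_n}$. If $g_n\in N$ and $|g_n|=O(d_n)$, then $|g_n|=o(r_n)$, so $g_n\in N_n$ for all large $n$. Hence $|g_n|\le D_n=o(d_n)$ and $(g_n)^\omega=o$.

For a prime $p$, take $d_n=D_n$, where $n$ now runs in increasing order through the infinite set $\{n:p_n=p\}$. If $g_n\in N$ and $|g_n|=O(d_n)$, then again $g_n\in N_n$ for all large $n$. Thus $g_n$ lies within $D_{n-1}=o(d_n)$ of $z_{b_n}^{j_n}$ for some $j_n\in\{0,\dots,p-1\}$, and $j_n$ takes a single value for $\omega$-almost all $n$. So the group $\Con(N,d)$ is generated by $(z_{b_n})^\omega$, whose $p$th power is trivial. This group is non-trivial, because $N_n$ contains an element of length $d_n$. As $p$ is prime, its order is $p$.
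\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{embedding}, the group $\Gamma$ is finitely presented and has the form \eqref{hnn}, with $A_1\cap A_2=N$ central. Given $p$, choose $d$ as in Lemma \ref{scales}. Lemma \ref{degree} then gives $c(\Con(\Gamma,d))=p$ for every non-principal ultrafilter $\omega$.
\end{proof}

\begin{rem}
The price of ignoring distortion is that our group $\Gamma$ has unsolvable word problem. Otherwise $(b_n)$ would be computable by Lemma \ref{hall}. Some machine would then halt on every input of length $n$ after at least $b_{n+1}$ steps, which contradicts the definition of $b_{n+1}$ for large $n$.
\end{rem}

\end{document}
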